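\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptions}{Assumptions}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^\infty}
\newcommand{\e}{\mathrm{e}}
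\renewcommand{\d}{\mathrm{d}}
\newcommand{\dO}{{\mathrm{d}(O)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\Sl}{S^{\mathrm{loc}}}
\newcommand{\G}{\mathrm{G}(\mu)}
\newcommand{\Rm}{\mathrm{R}(\mu)}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\title[Hardy spaces on arbitrary open sets]{When is the Hardy space of an elliptic operator on an open set atomic?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B30, 35J25, 35K08, 47F10}
\keywords{Hardy spaces, mixed boundary conditions, Gaussian estimates, uniform fatness}

\begin{document}

\begin{abstract}
We determine when the Hardy space of a complex elliptic operator $L=-\Div(A\nabla\cdot)$ with mixed boundary conditions agrees with the atomic space given by these boundary conditions. On every open set and for every $p\in(0,1]$, this happens if and only if the adjoint heat semigroup satisfies a Campanato estimate of order greater than $d(1/p-1)$. It follows that all four geometric hypotheses in a theorem of Bechtel and B\"ohnlein can be dropped once removable points are discarded from the Dirichlet part. For real coefficients, and for all coefficients in the plane, we also give a geometric criterion. In the pure Dirichlet case it is uniform $2$-fatness of the complement.
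\end{abstract}

\maketitle

\section{Introduction}

The Hardy space $\H^1(\R^d)$ can be defined by atoms or by a square function of the Laplacian. The first definition sees only the geometry of balls and the second only an operator. Much of the usefulness of the space comes from the fact that they agree. We study the same agreement for elliptic operators on open sets.

Let $O\subseteq\R^d$ be open, $d\ge2$, and let $D\subseteq\partial O$ be closed. Let $L=-\Div(A\nabla\cdot)$ have bounded, complex, elliptic coefficients, with a Dirichlet condition on $D$ and a Neumann condition on $\partial O\setminus D$. Square functions of $L$ define Hardy spaces $\H^p_L$. Their natural competitors are the spaces $\H^p_D$, whose atoms have mean value zero unless their ball meets $D$.

Auscher and Russ~\cite{AR} identified the two for $p=1$ on strongly Lipschitz domains with pure boundary conditions. They assumed Gaussian bounds and H\"older continuity of the heat kernel, a property denoted by $\G$. Exponents $p<1$ were treated by Bui, Duong and Ly~\cite{BDL} for self-adjoint operators with pure boundary conditions under kernel hypotheses, and by Yang and Yang~\cite{YY} for real Dirichlet problems on bounded NTA domains. Bechtel and B\"ohnlein introduced $\H^1_D$ for mixed conditions and proved in~\cite[Thm.~5.7]{BB} that $\H^1_L=\H^1_D$ under $\G$ and four geometric hypotheses: interior thickness, porosity of $D$, local uniformity near the Neumann part, and fatness away from it.

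All these conditions are sufficient ones. A characterization is known for $O=\R^d$. There, $\H^1_L\subseteq\H^1$ always holds and can be strict if $d\geq3$, see~\cite{HMM}, and Auscher and Egert~\cite{AE} proved that identification holds exactly in an open interval of exponents determined by $L$. For open sets this leaves three questions.
\begin{enumerate}
\item What is the exact condition for identification, and the exact range of $p\le1$?
\item Which of the geometric hypotheses in~\cite{BB} are needed?
\item When can identification be read off from the geometry alone?
\end{enumerate}

Our main result answers the first question with no assumption on $O$ or $D$. As usual, $\HH^p$ denotes the version of a Hardy space that is defined inside $\L^2$. For connected $O$ and apart from a degenerate case, $\osc_B(u)$ is the norm of $u$ in $\L^2(B\cap O)$ if the ball $B$ meets $D$, and the distance of $u$ to the constants in that space otherwise. The precise statement is Theorem~\ref{thm:main}.

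\begin{thm}
Let $0<p\le1$. Then $\HH^p_L\subseteq\HH^p_D$. Equality holds if and only if there is $\mu>d(1/p-1)$ such that
\[
\osc_B(\e^{-t^2L^*}f)\les\Bigl(\frac{r(B)}{t}\Bigr)^{\frac d2+\mu}\|f\|_2
\]
for all balls $B$, all $t>0$ and all $f\in\L^2$.
\end{thm}

The only obstruction to removing the geometry from~\cite{BB} is the following one, which was observed there.

\begin{example}
If $O=\R^2\setminus\{0\}$ and $D=\{0\}$, then the form domain does not see $D$, while the atoms do.
\end{example}

We therefore pass to the smallest closed set $D_*\subseteq D$ that produces the same form domain. It does not depend on $A$, and $D_*=D$ in the setting of~\cite{BB}. The next result is Theorem~\ref{thm:gauss}.

\begin{thm}
If $L$ has property $\G$, then $\H^1_L=\H^1_{D_*}$, where $\H^1_L$ is defined as in~\cite{BB}. Moreover, $\HH^p_L=\HH^p_{D_*}$ for $\frac{d}{d+\mu}<p\le1$.
\end{thm}

Property $\G$ forces $O$ to be thick away from $D_*$. For connected sets that are thick away from $D=D_*$, we show that the kernel hypothesis is also necessary: it holds for some $\mu$ if and only if identification holds for both $L$ and $L^*$. The third question is answered on the same class of sets. See Theorem~\ref{thm:geom} and Corollary~\ref{cor:dir} for all these statements.

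\begin{thm}
Suppose that $A$ is real or that $d=2$.
\begin{enumerate}[(i)]
\item If $O$ is connected and thick away from $D=D_*$, then $\HH^1_L=\HH^1_D$ if and only if the scale-invariant Poincar\'e inequality holds on $\W^{1,2}_D$.
\item If $O\ne\R^d$ is any open set and $D=\partial O$, then $\HH^1_L$ is Miyachi's Hardy space if and only if $\R^d\setminus O$ is uniformly $2$-fat.
\end{enumerate}
\end{thm}

\begin{example}
Every simply connected domain $O\subsetneq\R^2$ has a uniformly $2$-fat complement. Thus $\H^1_L$ is Miyachi's space for every complex elliptic Dirichlet problem on $O$. This covers strips and outward cusps, which are not interior thick, and Jordan domains whose boundary has positive area and hence is not porous.
\end{example}

The link between geometry and H\"older estimates has a long history. For Laplacians on manifolds it is the theorem of Grigor'yan and Saloff-Coste, see~\cite{SC}. For mixed boundary conditions, B\"ohnlein, Ciani and Egert~\cite{BCE} obtained $\G$ locally in time from fatness and local uniformity, for real $A$ and, under a further condition on $D$, for $d=2$. For real Dirichlet problems, Hara~\cite{Hara} characterizes fatness by parabolic H\"older estimates. The new point here is that the equality of two Hardy spaces already contains a H\"older estimate, on any open set. We prove this by combining an argument of Datko~\cite{Datko} from semigroup theory with an iteration of Grigor'yan~\cite{Gri}. We do not treat $p>1$ or maximal functions.

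\subsection*{Notation}
The set $O$ is non-empty and has diameter $\dO$. Function spaces are over $O$ unless stated otherwise. Functions on $O$, and their gradients, are extended by zero. Balls $B=B(x,r)$ are open, have arbitrary centres and radius $r(B)=r$. We put $O(x,r)=O\cap B(x,r)$ and
\[
\rho(x)=\min\{\d_D(x),\dO\},
\]
where $\d_D$ is the distance to $D$ and $\d_\varnothing=\infty$. The inner product of $\L^2$ is $(\cdot\,|\,\cdot)$ and $\bt$ is the function $t\mapsto t$. The constants $c,C>0$ may change from line to line. To $p\in(0,1]$ we always associate $\alpha=d(\frac1p-\frac12)$.

\section{The elliptic operator and the geometry}

\subsection{The operator}

Let $V=\W^{1,2}_D$ be the closure in $\W^{1,2}$ of the restrictions of functions in $\Cc(\R^d\setminus D)$. It is stable under conjugation and under multiplication by $\Cc(\R^d)$. Mollification and weak compactness show that $\Phi(u)\in V$ whenever $u\in V$ is real and $\Phi\colon\R\to\R$ is Lipschitz with $\Phi(0)=0$.

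Fix $A\in\L^\infty(O;\C^{d\times d})$ and $\lambda>0$ such that $\operatorname{Re}(A\nabla u\,|\,\nabla u)\ge\lambda\|\nabla u\|_2^2$ for $u\in V$. Let $L$ be the m-sectorial operator associated with this form. Both $L$ and $L^*$ have the null space
\[
\cN=\{w\in V:\nabla w=0\},
\]
and the closure of their ranges is $\L^2_0\coloneqq\cN^\perp$. The semigroup $\e^{-tL}$ is contractive and analytic. If $T_t$ is one of $\e^{-t^2L}$, $t^2L\e^{-t^2L}$ and $t\nabla\e^{-t^2L}$, then
\begin{equation}\label{eq:DG}
\|\1_{E}T_t\1_{E'}f\|_2\les\e^{-c\,\d(E,E')^2/t^2}\|f\|_2\qquad(E,E'\subseteq O).
\end{equation}
For the first and third family see~\cite[Prop.~2.5]{BCE}. For the second, apply $\|h'(\tau)\|\le\delta^{-1}\|h(\tau+\delta)-h(\tau)\|+C\delta\tau^{-2}$ to $h(\tau)=\1_E\e^{-\tau L}\1_{E'}$ and optimize in $\delta\in(0,\tau]$.

Throughout, $\varphi$ is either $\varphi_H(z)=z\e^{-z}$ or $\varphi_P(z)=\sqrt z\,\e^{-\sqrt z}$. The operator $L$ has a bounded $\H^\infty$-calculus on $\L^2_0$, and McIntosh's theorem gives $\int_0^\infty\|\varphi(t^2L)f\|_2^2\frac{\d t}t\les\|f\|_2^2$, see~\cite[Ch.~7]{Haase}. By duality,
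\[
\cQ F\coloneqq c_\varphi\int_0^\infty t^2L\e^{-t^2L}F(t)\,\frac{\d t}t
\]
is bounded from $\L^2(\frac{\d t\,\d y}t)$ to $\L^2_0$. We choose $c_\varphi$ such that the Calder\'on formula $\cQ(\varphi(\bt^2L)f)=f$ holds for $f\in\L^2_0$. Differentiating the subordination formula yields
\begin{equation}\label{eq:sub}
\varphi_P(t^2L)=\int_0^\infty\varphi_H(s^2t^2L)\,k(s)\,\frac{\d s}s,\qquad k(s)=\frac{2}{\sqrt\pi\,s}\e^{-1/(4s^2)}.
\end{equation}

For $h\in\L^2$ we shall write
\begin{equation}\label{eq:v}
\e^{-t^2L}h=h-Lv_t,\qquad v_t=\int_0^{t^2}\e^{-\tau L}h\,\d\tau,\qquad\|\nabla v_t\|_2\les t\|h\|_2.
\end{equation}
The next lemma adds Gaussian tails to a decay estimate without any loss in the rate. The iteration is that of Grigor'yan~\cite{Gri}.

\begin{lemma}\label{lem:tails}
Let $\beta>0$ and $T\in(0,\infty]$. Let $h\in\L^2$ vanish outside $B(x,r)$ and satisfy $\|\e^{-t^2L}h\|_2\le Ht^{-\beta}$ for $0<t<T$. Then, for $0<t<T$, $R\ge4r$ and each family in~\eqref{eq:DG},
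\[
\|T_th\|_{\L^2(O\setminus B(x,R))}\les Ht^{-\beta}\e^{-cR^2/t^2}.
\]
If also $R\ge t$, then $t^{-1}\nabla v_t$ obeys the same bound. The constants depend only on $\beta$ and $L$.
\end{lemma}

\begin{proof}
Put $u(t)=\e^{-t^2L}h$. We first prove the bound for $u(t)$ and $R\ge2r$, and we may assume $R\ge t$. Let $t_k=2^{-k}t$, $R_k=\frac R2(1+2^{-k/2})$ and $I_k=\|u(t_k)\|_{\L^2(O\setminus B(x,R_k))}$. Write $u(t_k)=\e^{-3t_{k+1}^2L}u(t_{k+1})$ and split $u(t_{k+1})$ at the radius $R_{k+1}$. Contractivity for the outer part and~\eqref{eq:DG} for the inner part give
\[
I_k\le I_{k+1}+CH\,2^{k\beta}t^{-\beta}\e^{-c2^kR^2/t^2}.
\]
Since $R_k\ge r$, strong continuity gives $I_k\to0$. Summation in $k$ proves the claim for $u(t)$.

For the other two families write $T_th=\frac43T_{\sqrt3t/2}u(t/2)$ or $T_th=\frac2{\sqrt3}T_{\sqrt3t/2}u(t/2)$, and split $u(t/2)$ at the radius $R/2$. Finally, $\nabla v_t=2\int_0^ts\nabla\e^{-s^2L}h\,\d s$, and $s^{-\beta}\e^{-cR^2/s^2}\les t^{-\beta}\e^{-cR^2/(2t^2)}$ for $s\le t\le R$.
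\end{proof}

\subsection{Geometric notions}

\begin{definition}
A point $z\in D$ is \textbf{removable} if it lies in a ball $B$ such that $\chi|_O\in V$ for all $\chi\in\Cc(B)$. The remaining points of $D$ form the \textbf{effective Dirichlet part} $D_*$.
\end{definition}

\begin{lemma}\label{lem:Dstar}
The set $D_*$ is the smallest closed subset of $\partial O$ with $\W^{1,2}_{D_*}=V$. Every $u\in V$ that extends continuously to $\overline O$ vanishes on $D_*$.
\end{lemma}

\begin{proof}
Removability is an open condition, and a partition of unity gives $\W^{1,2}_{D_*}=V$. If $\W^{1,2}_{D'}=V$, then all points of $D\setminus D'$ are removable. Now let $u(z)\neq0$ for some $z\in D$. Passing to the real part of a multiple of $u$, we may assume that $u>1$ in $B\cap O$ for a ball $B$ around $z$. Then $\chi|_O=\chi\min\{u,1\}\in V$ for $\chi\in\Cc(B)$, so $z$ is removable.
\end{proof}

Under the hypotheses of~\cite{BB}, H\"older continuous functions in $V$ vanish on all of $D$, see~\cite[Lem.~4.8]{BCE}. Hence $D_*=D$ there.

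\begin{assumptions}
The following two conditions are never assumed tacitly.
\begin{enumerate}
\item[(T)] $O$ is \textbf{thick away from $\boldsymbol D$}: $|O(x,r)|\gtrsim r^d$ for $x\in O$ and $0<r\le\rho(x)$.
\item[(P)] The \textbf{Poincar\'e inequality} holds: there is $\kappa\ge1$ such that
\[
\|u-c_B(u)\|_{\L^2(B\cap O)}\les r(B)\|\nabla u\|_{\L^2(\kappa B\cap O)}
\]
for all balls $B$ and all $u\in V$. Here $c_B(u)=0$ if $B$ meets $D$, and $c_B(u)$ is the mean of $u$ over $B\cap O$ otherwise.
\end{enumerate}
\end{assumptions}

Condition (T) is weaker than the interior thickness in~\cite{BB}. It is automatic if $D=\partial O$.

\subsection{Gaussian estimates}

\begin{definition}[{\cite[Def.~2.9]{BB}}]
Let $\mu\in(0,1]$. The operator $L$ has \textbf{property $\boldsymbol{\G}$} if $\e^{-t^2L}$ has an integral kernel $K_t$ for every $t>0$, and if for $0<t<\dO$ and $x,x',y,y'\in O$
\begin{align}
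|K_t(x,y)|&\les t^{-d}\e^{-c|x-y|^2/t^2},\label{eq:G2}\\
|K_t(x,y)-K_t(x',y')|&\les t^{-d-\mu}(|x-x'|+|y-y'|)^\mu.\label{eq:G3}
\end{align}
\end{definition}

This property passes to $L^*$, and the kernels extend continuously to $\overline O\times\overline O$.

\section{Hardy spaces on an open set}

\subsection{Atomic spaces}

For a ball $B$ let $\cA_B$ be the space of all $a\in\L^2_0$ that vanish outside $B$ and, if $B\cap D=\varnothing$, satisfy $\int a=0$. These closed subspaces of $\L^2$ increase with $B$. Let $\Pi_B$ be the orthogonal projection onto $\cA_B$. Inside $\L^2(B\cap O)$, the space $\cA_B$ is the orthogonal complement of
\[
\cP_B=\{(w+\zeta)\1_{B\cap O}:w\in\cN,\ \zeta\in\C,\ \text{and }\zeta=0\text{ if }B\cap D\ne\varnothing\}.
\]
We put $\osc_B(u)\coloneqq\|\Pi_Bu\|_2=\inf_{w\in\cP_B}\|u-w\|_{\L^2(B\cap O)}$.

\begin{definition}
A \textbf{$\boldsymbol p$-atom} for $B$ is a function $a\in\cA_B$ with $\|a\|_2\le r(B)^{-\alpha}$. The space $\HH^p_D$ consists of the $\L^2$-convergent series $f=\sum_j\lambda_ja_j$ of $p$-atoms with $(\lambda_j)_j\in\ell^p$. Its quasi-norm is $\inf\|(\lambda_j)_j\|_{\ell^p}$. The space $\H^1_D$ is defined in the same way for $p=1$ with convergence in $\L^1$.
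\end{definition}

The space $\H^1_D$ embeds into $\L^1$. It is complete, since absolutely convergent series converge in it.

\begin{remark}
Enlarging the ball by a fixed factor changes the normalization of an atom only by a constant. So it is immaterial whether centres must lie in $O$, and whether $B$ or $2B$ must meet $D$.
\begin{enumerate}[(i)]
\item Under the hypotheses of~\cite[Thm.~5.7]{BB}, the set $O$ splits into finitely many interior thick pieces, and $\cN$ is spanned by the indicators of those that do not touch $D$, see~\cite[Lem.~2.6, Prop.~2.8, Cor.~2.12]{BB}. The atoms in~\cite[Def.~4.2]{BB} live in one piece and are normalized by measure. They are bounded multiples of ours, and each of ours splits into boundedly many of them. Thus $\H^1_D$ is the space of~\cite{BB}.
\item If $D=\partial O$, then $\cN=\{0\}$. Cutting atoms near the boundary along a Whitney decomposition and using H\"older's inequality shows that we recover the atomic space of Miyachi~\cite{Mi}, in the $\L^2$-version recalled in~\cite[Sec.~3.1]{BB}. This needs no thickness.
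\end{enumerate}
\end{remark}

\subsection{Operator-adapted spaces}

For $F$ on $(0,\infty)\times\R^d$ put
\[
SF(x)=\Bigl(\int_0^\infty\!\!\int_{B(x,t)}|F(t,y)|^2\,\frac{\d y\,\d t}{t^{d+1}}\Bigr)^{\frac12},\qquad\|F\|_{\T^p}=\|SF\|_{\L^p(\R^d)}.
\]
Up to a constant, $\T^2$ is $\L^2(\frac{\d t\,\d y}t)$. For $p\le1$ the functional $\|\cdot\|_{\T^p}^p$ is countably subadditive. H\"older's inequality gives
\begin{equation}\label{eq:box}
\|F\|_{\T^p}\les r(B)^\alpha\|F\|_{\T^2}\quad\text{if $F$ vanishes outside }\widehat B\coloneqq(0,r(B))\times B.
\end{equation}
The atomic decomposition of Coifman, Meyer and Stein~\cite{CMS} writes every $F\in\T^p$ as
\begin{equation}\label{eq:CMS}
F=\sum_kF_k,\qquad\sum_k\bigl(r(B_k)^\alpha\|F_k\|_{\T^2}\bigr)^p\les\|F\|_{\T^p}^p,
\end{equation}
where the $F_k$ are restrictions of $F$ to disjoint sets $E_k\subseteq\widehat{B_k}$. In particular,
\begin{equation}\label{eq:embed}
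\|\bt^\alpha F\|_{\T^2}\les\|F\|_{\T^p}.
\end{equation}

\begin{definition}
The space $\HH^p_L$ consists of all $f\in\L^2_0$ with $\|f\|_{\HH^p_L}\coloneqq\|\varphi(\bt^2L)f\|_{\T^p}<\infty$.
\end{definition}

The square function of~\cite{BB} is intrinsic to $O$:
\[
\Sl F(x)=\Bigl(\int_0^{\dO}\!\!\fint_{O(x,t)}|F(t,y)|^2\,\frac{\d y\,\d t}t\Bigr)^{\frac12}\qquad(x\in O).
\]
The two are compared by a standard tent space argument.

\begin{lemma}\label{lem:vertices}
Let $0<p\le1$ and let $F$ be measurable on $(0,\infty)\times O$. Then $\|\Sl F\|_p\les\|F\|_{\T^p}$. Conversely, $\|\1_EF\|_{\T^p}\les\|\Sl F\|_p$ if $t<\dO$ and $|O(y,t)|\gtrsim t^d$ for all $(t,y)\in E$.
\end{lemma}

\begin{proof}
Covering $B(y,t)$ by boundedly many sets of diameter less than $t$ shows $\int_{O(y,t)}|O(x,t)|^{-1}\,\d x\les1$. Hence $\|\Sl F\|_2\les\|F\|_{\T^2}$. If $F$ lives in $\widehat B$, then $\Sl F$ lives in $2B$. The first claim follows from H\"older's inequality and~\eqref{eq:CMS}.

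For the second let $\Omega=\{\Sl F>\sigma\}\subseteq O$. Let $\Omega^*\subseteq\R^d$ be the set where the uncentred maximal function of $\1_\Omega$ exceeds a small constant. If $x\notin\Omega^*$, $(t,y)\in E$ and $|x-y|<t$, then $|O(y,t)\setminus\Omega|\gtrsim t^d$. By Fubini's theorem,
\[
\int_{\R^d\setminus\Omega^*}S(\1_EF)^2\les\iint_E|F(t,y)|^2\,|O(y,t)\setminus\Omega|\,\frac{\d y\,\d t}{t^{d+1}}\les\int_{O\setminus\Omega}(\Sl F)^2.
\]
Thus $|\{S(\1_EF)>\sigma\}|\les|\Omega|+\sigma^{-2}\int_{O\setminus\Omega}(\Sl F)^2$. Integrate against $\sigma^{p-1}\,\d\sigma$.
\end{proof}

\begin{remark}
Let $|O(x,r)|\gtrsim r^d$ for $x\in O$ and $r<\dO$, as in~\cite{BB}. If $O$ is unbounded, the lemma gives $\|f\|_{\HH^p_L}\simeq\|\Sl(\varphi(\bt^2L)f)\|_p$ for $f\in\L^2_0$. The same holds for bounded $O$ if $V$ embeds compactly into $\L^2$. Indeed, both semigroups then decay exponentially on $\L^2_0$, so the range $t\ge\dO$ is controlled by the range $\dO/4<t<\dO/2$ through~\eqref{eq:box} and~\eqref{eq:embed}.
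\end{remark}

\section{Identification on arbitrary open sets}

\subsection{Statement and plan of the proof}

\begin{definition}
Let $\mu>0$. The operator $L$ has \textbf{property $\boldsymbol{\Rm}$} if
\[
\osc_B(\e^{-t^2L^*}f)\les(r(B)/t)^{\frac d2+\mu}\|f\|_2
\]
for all balls $B$, $t>0$ and $f\in\L^2$.
\end{definition}

By duality this means
\begin{equation}\label{eq:R}
\|\e^{-t^2L}a\|_2\les(r(B)/t)^{\frac d2+\mu}\|a\|_2\qquad(a\in\cA_B).
\end{equation}
Only $t\ge r(B)$ matters, so the property weakens as $\mu$ decreases.

\begin{theorem}\label{thm:main}
Let $O\subseteq\R^d$ be open, $D\subseteq\partial O$ closed and $0<p\le1$. For either choice of $\varphi$ one has the continuous inclusion $\HH^p_L\subseteq\HH^p_D$, and the following are equivalent.
\begin{enumerate}[(i)]
\item $\HH^p_L=\HH^p_D$ with equivalent quasi-norms.
\item $\int_0^\infty t^{2\alpha}\|\e^{-t^2L}a\|_2^2\,\frac{\d t}t\les1$ for all $p$-atoms $a$.
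\item $L$ has property $\Rm$ for some $\mu>d(\frac1p-1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\mu(L)$ be the supremum of all admissible $\mu$, and zero if there is none. Identification holds precisely for $\frac d{d+\mu(L)}<p\le1$. It always fails at the left endpoint. One has $\mu(L)\le1$. Otherwise Campanato's theorem on balls inside $O$ would put every $\e^{-t^2L^*}f$ into $\cN$, and $t\to0$ would give $\cN=\L^2$.
\end{remark}

The inclusion $\HH^p_L\subseteq\HH^p_D$ rests on one observation: a rapidly decaying function in the range of $L$ is close to its projections $\Pi_B$. This replaces the duality theory and the porosity argument of~\cite{BB}. The implication (iii)$\Rightarrow$(i) follows from Lemma~\ref{lem:tails}. For the converse we show that the heat flow of an atom is, at some later time, a sum of larger atoms with small coefficients. Restarting the flow from these atoms gives a better power of decay.

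\subsection{The inclusion $\HH^p_L\subseteq\HH^p_D$}

\begin{lemma}\label{lem:cut}
Let $B$ be a ball, $u\in\mathsf D(L)$, $a\in\cA_{B/2}$ and $g=a-Lu$. Then
\[
\|g-\Pi_Bg\|_2\les\|g\|_{\L^2(O\setminus\frac12B)}+r(B)^{-1}\|\nabla u\|_{\L^2(O\setminus\frac12B)}.
\]
\end{lemma}

\begin{proof}
The function $g-\Pi_Bg$ is the sum of $g\1_{O\setminus B}$ and the projection of $g$ onto the closure of $\cP_B$. So it suffices to estimate $(g\,|\,w)$ for $w\in\cP_B$ with $\|w\|_2\le1$. Take $\chi\in\Cc(B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac12B$ and $|\nabla\chi|\les r(B)^{-1}$. Then $\chi w\in V$, $\nabla(\chi w)=w\nabla\chi$ and $(a\,|\,\chi w)=(a\,|\,w)=0$. Therefore
\[
(g\,|\,w)=(g\,|\,(1-\chi)w)-(A\nabla u\,|\,w\nabla\chi).\qedhere
\]
\end{proof}

We use the lemma together with a telescoping sum. If $\Pi_{2^jB}g\to g$, then
\begin{equation}\label{eq:tele}
g=\sum_{j\ge0}g_j,\quad g_j\in\cA_{2^jB},\quad\|g_0\|_2\le\|g\|_2,\quad\|g_{j+1}\|_2\le\|g-\Pi_{2^jB}g\|_2.
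\end{equation}
Indeed, take $g_0=\Pi_Bg$ and $g_{j+1}=\Pi_{2^{j+1}B}(g-\Pi_{2^jB}g)$.

By the Calder\'on formula, the next proposition contains the desired inclusion.

\begin{proposition}\label{prop:synth}
If $F\in\T^p\cap\T^2$ lives in $(0,\infty)\times O$, then $\|\cQ F\|_{\HH^p_D}\les\|F\|_{\T^p}$.
\end{proposition}

\begin{proof}
Decompose $F$ as in~\eqref{eq:CMS} with $B_k=B(x_k,r_k)$. The series converges in $\T^2$, so $\cQ F=\sum_km_k$ in $\L^2$ with $m_k=\cQ F_k$. Since $L$ is closed, $m_k=Lu_k$ for $u_k=c_\varphi\int_0^{r_k}t^2\e^{-t^2L}F_k(t)\frac{\d t}t$. For $R\ge2r_k$, \eqref{eq:DG} and the Cauchy--Schwarz inequality give
\[
\|m_k\|_{\L^2(O\setminus B(x_k,R))}+r_k^{-1}\|\nabla u_k\|_{\L^2(O\setminus B(x_k,R))}\les\e^{-cR^2/r_k^2}\|F_k\|_{\T^2}.
\]
Lemma~\ref{lem:cut} with $a=0$ and~\eqref{eq:tele} with $B=4B_k$ yield
\[
m_k=\sum_{j\ge0}m_{k,j},\qquad m_{k,j}\in\cA_{2^{j+2}B_k},\qquad\|m_{k,j}\|_2\les\e^{-c4^j}\|F_k\|_{\T^2}.
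\]
Thus $m_{k,j}$ is a multiple of a $p$-atom, and the $\ell^p$-norm of the coefficients is $\les\|F\|_{\T^p}$.

To obtain a single $\L^2$-convergent series, order the terms by $n=\max\{k,j\}$. The sums over $k,j\le n$ converge to $\cQ F$. The norms of the terms with $\max\{k,j\}=n$ add up to at most $C\|F_n\|_{\T^2}+Cn\e^{-c4^n}\|F\|_{\T^2}$, which tends to zero.
\end{proof}

\subsection{The inclusion $\HH^p_D\subseteq\HH^p_L$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(iii)$\Rightarrow$(i)}]
If $f=\sum\lambda_ja_j$ in $\L^2$, then $S(\varphi(\bt^2L)f)\le\sum|\lambda_j|S(\varphi(\bt^2L)a_j)$. So we only need a uniform bound for a $p$-atom $a$, say for the ball $B$ of radius $r$.

\textbf{(1) The heat case.} Let $F=\varphi_H(\bt^2L)a$ and $\beta=\frac d2+\mu>\alpha$. By~\eqref{eq:R}, Lemma~\ref{lem:tails} applies with $H\simeq r^{\beta-\alpha}$, and also $\|F(t)\|_2\les Ht^{-\beta}$. Let $F_2$ be the restriction of $F$ to $\widehat{4B}$. For $k\ge2$ let $F_{k+1}$ be its restriction to $\widehat{2^{k+1}B}\setminus\widehat{2^kB}$. McIntosh's theorem gives $\|F_2\|_{\T^2}\les r^{-\alpha}$. With $R=2^kr$,
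\[
\|F_{k+1}\|_{\T^2}^2\les H^2R^{-2\beta}+H^2\int_0^Rt^{-2\beta}\e^{-cR^2/t^2}\,\frac{\d t}t\les4^{-k(\beta-\alpha)}R^{-2\alpha}.
\]
Now~\eqref{eq:box} yields $\|F\|_{\T^p}\les1$.

\textbf{(2) The Poisson case.} By~\eqref{eq:sub} it suffices that $F\mapsto\int_0^\infty|F(s\bt,\cdot)|k(s)\frac{\d s}s$ is bounded on $\T^p$. By~\eqref{eq:CMS} we may assume that $F$ lives in some $\widehat B$. Dilations in $t$ are isometries of $\T^2$. So the part $s\ge1$ of the integral lives in $\widehat B$ and has $\T^2$-norm $\les\|F\|_{\T^2}$. For $j\geq1$ the part $2^{-j}\le s<2^{1-j}$ lives in $\widehat{2^jB}$ and has norm $\les\e^{-c4^j}\|F\|_{\T^2}$. Conclude with~\eqref{eq:box}.
\end{proof}

\subsection{Necessity of the Campanato estimate}

The following criterion will be used again in Section~\ref{sec:geom}.

\begin{proposition}\label{prop:improve}
Let $0<p\le1$ and suppose the following.
\begin{enumerate}[(a)]
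\item $\|\e^{-t^2L}a\|_2\les t^{-\alpha}$ for all $p$-atoms $a$ and all $t>0$.
\item For every $\eps>0$ there is $K\ge1$ such that each $p$-atom $a$ for a ball of radius $r$ admits some $s\in[r,Kr]$ with $\|\e^{-s^2L}a\|_2\le\eps s^{-\alpha}$.
\end{enumerate}
Then $L$ has property $\Rm$ for some $\mu>d(\frac1p-1)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The flow of an atom is a sum of atoms.} Let $a$ be a $p$-atom for $B(x,r)$. By (a), Lemma~\ref{lem:tails} applies with the exponent $\alpha$ and $H\simeq1$. Together with~\eqref{eq:v} and Lemma~\ref{lem:cut} it gives
\begin{equation}\label{eq:mol}
\|\e^{-s^2L}a-\Pi_{B(x,Ms)}\e^{-s^2L}a\|_2\les s^{-\alpha}\e^{-cM^2}\qquad(s\ge r,\ M\ge8).
\end{equation}
Take $s$ as in (b). By~\eqref{eq:tele}, $\e^{-s^2L}a=\sum_jg_j$ with $g_j\in\cA_{B(x,r_j)}$ and $r_j=2^jMs$. For every $\beta\in(\alpha,\alpha+1]$ we have
\[
\sum_jr_j^\beta\|g_j\|_2\le\delta s^{\beta-\alpha},\qquad\delta\coloneqq M^{\alpha+1}\eps+C\sum_{j\ge1}(2^jM)^{\alpha+1}\e^{-c4^jM^2}.
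\]
Choose first $M$ and then $\eps$ such that $2^{\alpha+1}\delta\le\frac14$. This fixes $K$. Finally choose $\beta\in(\alpha,\alpha+1]$ with $K^{\beta-\alpha}\le2$.

\textbf{Step 2. Absorption.} For $T\ge1$ let $N_T$ be the least constant such that
\[
\|\e^{-t^2L}b\|_2\le N_T(r(B)/t)^\beta\|b\|_2
\]
for all balls $B$, $b\in\cA_B$ and $0<t\le Tr(B)$. Contractivity gives $N_T\le T^\beta<\infty$. Normalize $a\in\cA_{B(x,r)}$ by $\|a\|_2=r^{-\alpha}$. For $t\le2Kr$ the inequality holds with the constant $(2K)^\beta$. If $2Kr<t\le Tr$, then $\tau=(t^2-s^2)^{1/2}$ satisfies $t/2\le\tau\le Tr_j$ for all $j$. Hence
\[
\|\e^{-t^2L}a\|_2\le\sum_j\|\e^{-\tau^2L}g_j\|_2\le N_T\,2^\beta t^{-\beta}\delta(Kr)^{\beta-\alpha}\le\tfrac12N_T(r/t)^\beta\|a\|_2.
\]
So $N_T\le\max\{(2K)^\beta,\frac12N_T\}$, that is, $N_T\le(2K)^\beta$ for all $T$. This is~\eqref{eq:R} with $\mu=\beta-\frac d2$.
\end{proof}

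\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(i)$\Rightarrow$(ii)$\Rightarrow$(iii)}]
Assume (i) and let $a$ be a $p$-atom. By~\eqref{eq:embed}, $\int_0^\infty t^{2\alpha}\|\varphi(t^2L)a\|_2^2\frac{\d t}t\les1$. Since $a\in\L^2_0$,
\[
\e^{-t^2L}a=2\int_t^\infty\varphi_H(s^2L)a\,\frac{\d s}s,\qquad\e^{-t\sqrt L}a=\int_t^\infty\varphi_P(s^2L)a\,\frac{\d s}s.
\]
Moreover, $\|\e^{-t^2L}a\|_2\les\|\e^{-t\sqrt L}a\|_2$, because $\e^{\sqrt z-z}$ is bounded on sectors of half-angle less than $\pi/2$. In both cases Hardy's inequality gives (ii).

Assume (ii). Since $\|\e^{-t^2L}a\|_2$ is non-increasing, integration over $(0,t)$ gives condition (a) of Proposition~\ref{prop:improve}. Integration over $(r,Kr)$ gives (b) with $\eps\les(\log K)^{-1/2}$. Thus (iii) holds.
\end{proof}

\section{Identification under Gaussian estimates}

Under $\G$ we have $\cN\subseteq\L^\infty$, and $\varphi(t^2L)$ acts on $\L^1$ through its kernel, see Lemma~\ref{lem:q}. Following~\cite{BB}, let $\H^1_L$ be the space of all $f\in\L^1$ that annihilate $\cN$ and for which
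\[
\|f\|_{\H^1_L}\coloneqq\|f\|_1+\|\Sl(\varphi(\bt^2L)f)\|_1<\infty.
\]

\begin{theorem}\label{thm:gauss}
Let $O\subseteq\R^d$ be open, $D\subseteq\partial O$ closed, and let $L$ have property $\G$. Then $\HH^p_L=\HH^p_{D_*}$ for $\frac d{d+\mu}<p\le1$, and $\H^1_L=\H^1_{D_*}$, all with equivalent quasi-norms.
\end{theorem}

Replacing $D$ by $D_*$ does not change $L$. For the rest of this section we assume $\G$ and $D=D_*$.

\subsection{Consequences of the kernel bounds}

\begin{lemma}\label{lem:GR}
Condition \textup{(T)} holds, and $L$ has property $\mathrm R(\nu)$ for all $\nu\in(0,\mu)$.
\end{lemma}

\begin{proof}
\textbf{Thickness.} We use a well-known iteration, compare~\cite{HKT}. Testing against $h\in\L^2$ and using~\eqref{eq:v} for $L^*$ gives $\|u-\e^{-t^2L}u\|_2\les t\|\nabla u\|_2$ for $u\in V$. With~\eqref{eq:G2},
\[
\|u\|_2\les t\|\nabla u\|_2+t^{-d/2}\|u\|_1\qquad(0<t<\dO).
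\]
Let $x\in O$, $r\le\rho(x)$ and $\theta(r)=r^{-d}|O(x,r)|$. If $\theta(r)<1$, insert $t=\theta(r)^{1/(d+2)}r$ and a cut-off function between $B(x,r/2)$ and $B(x,r)$. This gives $\theta(r/2)\le C\theta(r)^{1+2/(d+2)}$. If $\theta(r)$ were sufficiently small, then $\theta(2^{-k}r)\to0$, which is impossible at an interior point.

\textbf{Small times.} Let $t<\dO$ and $h=K_t(\cdot,y)-K_t(\cdot,y')$. In $\|h\|_2^2\le\|h\|_\infty^{2-q}\|h\|_q^q$ use~\eqref{eq:G3} and~\eqref{eq:G2} with a small $q>0$ to get
\begin{equation}\label{eq:Kh}
\|K_t(\cdot,y)-K_t(\cdot,y')\|_2\les t^{-d/2}(|y-y'|/t)^\nu\qquad(y,y'\in\overline O).
\end{equation}
Hence each $\e^{-t^2L^*}f\in V$ is continuous on $\overline O$. Lemma~\ref{lem:Dstar} gives $K_t(\cdot,y')=0$ for $y'\in D$. For $a\in\cA_B$ choose $y'\in B\cap D$ if possible, and $y'\in B\cap O$ otherwise. In both cases
\[
\e^{-t^2L}a=\int a(y)\bigl(K_t(\cdot,y)-K_t(\cdot,y')\bigr)\,\d y,
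\]
and~\eqref{eq:R} follows with the exponent $\nu$.

\textbf{Large times.} Let $O$ be bounded. Then $\e^{-\tau L}$ is compact. It strictly decreases the norm of every non-zero $f\in\L^2_0$, since $\partial_\tau\|\e^{-\tau L}f\|_2^2\le-2\lambda\|\nabla\e^{-\tau L}f\|_2^2$. A compact operator attains its norm, so
\begin{equation}\label{eq:gap}
\|\e^{-\tau L}f\|_2\les\e^{-c\tau}\|f\|_2\qquad(f\in\L^2_0).
\end{equation}
This propagates~\eqref{eq:R} from $t=\dO/2$ to all larger times.
\end{proof}

\begin{lemma}\label{lem:q}
There is $\nu>0$ such that for all $t>0$ the operator $\varphi(t^2L)$ has a kernel with
\[
|q_t(y,z)|\les t^{-d}\Bigl(1+\frac{|y-z|}t\Bigr)^{-d-1}\min\{1,(\rho(z)/t)^\nu\}.
\]
\end{lemma}

\begin{proof}
For $\varphi_H$ we prove the bound with the factor $\e^{-c|y-z|^2/t^2}$ in the middle. The case of $\varphi_P$ then follows from~\eqref{eq:sub}, since $\int_0^\infty s^{-d-1}\e^{-(\frac18+cR^2)/s^2}\frac{\d s}s\simeq(1+R)^{-d-1}$.

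For $2s^2<t^2$ and $s<\dO$ we have
\[
q_t(y,z)=\int_OK_s(y,\xi)\,\bigl[t^2L\e^{-(t^2-2s^2)L}K_s(\cdot,z)\bigr](\xi)\,\d\xi.
\]
By~\eqref{eq:G2} and~\eqref{eq:Kh}, $\|K_s(\cdot,z)\|_2\les s^{-d/2}\min\{1,(\rho(z)/s)^\nu\}$. If $t<\dO$, take $s=t/\sqrt3$. The Cauchy--Schwarz inequality bounds $|q_t(y,z)|$ by $Ct^{-d}\min\{1,(\rho(z)/t)^\nu\}$. Splitting the two kernels at distance $|y-z|/3$ from $y$ and $z$ and using~\eqref{eq:G2} and~\eqref{eq:DG} bounds it by $Ct^{-d}\e^{-c|y-z|^2/t^2}$. Take the geometric mean and rename $\nu$. If $t\ge\dO$, take $s=\dO/2$. Then the operator in brackets has norm $\les\e^{-ct^2}$ by~\eqref{eq:gap}, and $|y-z|\le t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

The assertion on $\HH^p_L$ follows from Lemma~\ref{lem:GR} and Theorem~\ref{thm:main}. In particular, Lemma~\ref{lem:vertices} gives $\|a\|_{\H^1_L}\les1$ for all $1$-atoms. If $f=\sum\lambda_ja_j$ in $\L^1$, then $\varphi(t^2L)f=\sum\lambda_j\varphi(t^2L)a_j$ pointwise by Lemma~\ref{lem:q}. Hence $\H^1_D\subseteq\H^1_L$. For the converse let $f\in\H^1_L$ and $F=\varphi(\bt^2L)f$.

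\textbf{Step 1. We have $\|F\|_{\T^1}\les\|f\|_{\H^1_L}$.} On the set $\{t<\rho(y)\}$ this follows from (T) and Lemma~\ref{lem:vertices}. For the complement it suffices, by Minkowski's inequality, to bound
\[
G(t,y)=\1_{\{t\ge\rho(y)\}}\,q_t(y,z)
\]
in $\T^1$, uniformly in $z\in O$. We may assume $\rho<\infty$. By~\eqref{eq:box}, the part of $G$ with $2^k<t\le2^{k+1}$ has $\T^1$-norm at most $C\sum_Q|Q|\sup_{(2^k,2^{k+1}]\times Q}|G|$, where $Q$ runs through the dyadic cubes of side $2^k$. If $2^k\ge\rho(z)/4$, Lemma~\ref{lem:q} bounds this by $C(\rho(z)/2^k)^\nu$. Otherwise $t\ge\rho(y)$ forces $|y-z|\ge\rho(z)-\rho(y)\ge\rho(z)/2$, and we get the bound $C2^k/\rho(z)$. The sum over $k\in\mathbb Z$ is bounded.

\textbf{Step 2. Reconstruction of $f$.} Since $\|F(t)\|_2\les t^{-d/2}\|f\|_1$, we have $\1_{\{t>\eps\}}F\in\T^2$. By Proposition~\ref{prop:synth} and dominated convergence in $\T^1$, the functions $g_\eps=\cQ(\1_{\{t>\eps\}}F)$ converge in $\H^1_D$ as $\eps\to0$. The limit $g$ satisfies $\|g\|_{\H^1_D}\les\|f\|_{\H^1_L}$.

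Let $0<s<\dO$. The operator $\e^{-s^2L}$ is bounded from $\L^1$ to $\L^2$ and commutes with $\varphi(t^2L)$. Moreover $\e^{-s^2L}f\in\L^2_0$, because $f$ annihilates $\cN$. The Calder\'on formula gives $\e^{-s^2L}g_\eps\to\e^{-s^2L}f$ in $\L^2$. Therefore $\e^{-s^2L}(f-g)=0$. For $\chi\in\Cc(O)$ the functions $\e^{-s^2L^*}\chi$ are uniformly bounded and converge to $\chi$ almost everywhere along a sequence $s\to0$. Hence $\int(f-g)\overline\chi=0$, and $f=g$.\qed

\section{A geometric characterization}\label{sec:geom}

In this section we assume that $(O,D)$ has \textbf{one component}. By this we mean that either $\cN=\{0\}$, or $D=\varnothing$ and $\cN$ consists of the constants. This is the case if $D=\partial O$, and also if $O$ is connected and $D=D_*$. The left-hand side in (P) is then $\osc_B(u)$. Equalities of spaces include equivalence of norms.

\begin{theorem}\label{thm:geom}
Let $(O,D)$ have one component and consider the following statements.
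\begin{enumerate}[(i)]
\item $L$ has property $\G$ for some $\mu$, and $D=D_*$.
\item \textup{(T)} holds and $\HH^1_L=\HH^1_D=\HH^1_{L^*}$.
\item \textup{(T)} holds and $\HH^1_L=\HH^1_D$.
\item \textup{(T)} and \textup{(P)} hold.
\end{enumerate}
Then \textup{(i)$\Leftrightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}. If $A$ is real or $d=2$, all four are equivalent.
\end{theorem}

Recall that $O^c$ is \textbf{uniformly $\boldsymbol2$-fat} if $\|\nabla v\|_{\L^2(\R^d)}^2\gtrsim r^{d-2}$ whenever $z\in O^c$, $r>0$ and $v\in\Cc(B(z,2r))$ is real with $v\ge1$ on $\overline{B(z,r)}\setminus O$.

\begin{corollary}\label{cor:dir}
Let $O\ne\R^d$ be open and $D=\partial O$. If $\HH^1_L=\HH^1_{\partial O}$, then $O^c$ is uniformly $2$-fat. If $A$ is real or $d=2$, the converse holds. In that case also $\H^1_L=\H^1_{\partial O}$, and $\HH^p_L=\HH^p_{\partial O}$ for all $p<1$ close to $1$.
\end{corollary}

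\begin{proof}
By Theorems~\ref{thm:gauss} and~\ref{thm:geom} we only need that (P) is equivalent to fatness. This is known, see~\cite{KLT}, and we recall the argument. Fatness implies (P) by Maz'ya's capacitary Poincar\'e inequality~\cite[Ch.~14]{Mazya}. Conversely, let $v$ be as above and $\tilde v=\min\{2v,1\}$. The product of $1-\tilde v$ with a cut-off function between $B(z,r/2)$ and $B(z,r)$ belongs to $V$. The ball $B=B(z,r/(2\kappa))$ either misses $O$ or meets $\partial O$. In both cases (P) gives $\|1-\tilde v\|_{\L^2(B)}\les r\|\nabla v\|_{\L^2(\R^d)}$. Friedrichs' inequality gives the same bound for $\tilde v$. Hence $r^d\les r^2\|\nabla v\|_{\L^2(\R^d)}^2$.
\end{proof}

\begin{remark}
Neither restriction in the implication from (P) to identification can be dropped when $d\ge3$. For complex $A$ it fails already on $\R^d$, see~\cite{HMM}. Without (T) it fails for the Neumann Laplacian on $\R\times(0,1)^{d-1}$. Indeed, (P) holds by convexity. But an atom that depends only on $x_1$ and has non-zero first moment satisfies $\|\e^{t^2\Delta}a\|_2\simeq t^{-3/2}$ for large $t$, which violates~\eqref{eq:R}.
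\end{remark}

The implication (i)$\Rightarrow$(ii) is contained in Lemma~\ref{lem:GR} and Theorem~\ref{thm:gauss}, and (ii)$\Rightarrow$(iii) is trivial. We turn to the others.

\subsection{From identification to kernel bounds and the Poincar\'e inequality}

\begin{lemma}\label{lem:camp}
Assume \textup{(T)} and $\Rm$. Then there are $k_t^y\in\L^2$ with $\e^{-t^2L^*}f(y)=(f\,|\,k_t^y)$ such that, for $y,y'\in O$ and $t>0$,
\[
\|k_t^y-k_t^{y'}\|_2\les t^{-\frac d2-\mu}|y-y'|^\mu,\qquad\|k_t^y\|_2\les t^{-\frac d2-\mu}\d_D(y)^\mu.
\]
If $t\le\dO$, then also $\|k_t^y\|_2\les t^{-d/2}$. Consequently,
\begin{equation}\label{eq:L1}
\|\e^{-t^2L}a\|_2\les t^{-d/2}\min\{1,(r(B)/t)^\mu\}\|a\|_1\qquad(a\in\cA_B,\ t>0).
\end{equation}
\end{lemma}

\begin{proof}
This is Campanato's argument. Let $u=\e^{-t^2L^*}f$ and $J=t^{-d/2-\mu}\|f\|_2$, so that $\osc_B(u)\les Jr(B)^{d/2+\mu}$. By (T), the means $u_{y,r}$ of $u$ over $O(y,r)$ satisfy $|u_{y,r}-u_{y,r/2}|\les Jr^\mu$ for $r\le\rho(y)$. They converge to a representative of $u$ with
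\[
|u(y)-u_{y,r}|\les Jr^\mu\qquad(r\le\rho(y)).
\]
If $D\ne\varnothing$, then $\rho=\d_D$ on $O$ and $B(y,2\rho(y))$ meets $D$. Hence $|u(y)|\les J\d_D(y)^\mu$.

Let $r=|y-y'|$. If $r\le\min\{\rho(y),\rho(y')\}$, compare $u_{y,r}$ and $u_{y',r}$ with $u_{y,2r}$. Otherwise both points are within $2r$ of $D$. In either case $|u(y)-u(y')|\les Jr^\mu$. Finally, let $t\le\dO$. If $t\le\rho(y)$, use $|u_{y,t}|\les t^{-d/2}\|f\|_2$, and otherwise use $\d_D(y)<t$. Both give $|u(y)|\les t^{-d/2}\|f\|_2$. The Riesz representation theorem now provides $k_t^y$.

By duality, $\e^{-t^2L}h=\int h(y)k_t^y\,\d y$ for $h\in\L^1\cap\L^2$. For $a\in\cA_B$ the first two bounds give $\|\e^{-t^2L}a\|_2\les t^{-d/2-\mu}\min\{r(B),\dO\}^\mu\|a\|_1$. Together with the third bound this is~\eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of \textup{(iii)$\Rightarrow$(iv)}]
By Theorem~\ref{thm:main}, $L$ has property $\Rm$ for some $\mu>0$. Let $B=B(x,r)$.

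\textbf{Step 1. An estimate for bounded functions.} We claim that there is $\kappa$ such that
\begin{equation}\label{eq:weak}
|(a\,|\,u)|\le\tfrac14\|a\|_1\|u\|_\infty+Cr\|a\|_2\|\nabla u\|_{\L^2(\kappa B)}\qquad(a\in\cA_B,\ u\in V\cap\L^\infty).
\end{equation}
Let $t=Kr$ and $R=Mt$ with $K\geq1$ and $M\ge4$. Let $\chi$ be a cut-off function between $B(x,R)$ and $B(x,2R)$. By~\eqref{eq:v} with $h=a$,
\[
(a\,|\,u)=(\e^{-t^2L}a\,|\,\chi u)+(A\nabla v_t\,|\,u\nabla\chi)+(A\nabla v_t\,|\,\chi\nabla u).
\]
By~\eqref{eq:L1}, the first term is at most $CM^{d/2}K^{-\mu}\|a\|_1\|u\|_\infty$. By~\eqref{eq:L1} and Lemma~\ref{lem:tails}, the second is at most $CM^{d/2-1}\e^{-cM^2}\|a\|_1\|u\|_\infty$. The third is at most $Ct\|a\|_2\|\nabla u\|_{\L^2(B(x,2R))}$. Choose $M$ large, then $K$ large, and put $\kappa=2MK$.

\textbf{Step 2. Maz'ya's truncation method.} Let $u\in V$ be real. Put $m=0$ if $B$ meets $D$. Otherwise let $m$ be a median of $u$ on $B\cap O$. For $k\in\mathbb Z$ set
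\[
\Phi_k(s)=\min\{1,(2^{-k}(s-m)-1)_+\},\qquad E_k=\{u-m\ge2^{k+1}\}\cap B.
\]
Then $u_k=\Phi_k(u)-\Phi_k(0)\in V$ and $|u_k|\le1$. Suppose $|E_k|>0$. If $B$ meets $D$, put $a=\1_{E_k}/|E_k|$. Otherwise put $a=\1_{E_k}/|E_k|-\1_{E'}/|E'|$ with $E'=\{u\le m\}\cap B$, and note $|E'|\ge|E_k|$. In both cases $a\in\cA_B$, $(a\,|\,u_k)=1$, $\|a\|_1\le2$ and $\|a\|_2^2\le2/|E_k|$. So~\eqref{eq:weak} gives
\[
4^k|E_k|\les r^2\int_{\kappa B\cap\{2^k<u-m<2^{k+1}\}}|\nabla u|^2.
\]
Summation in $k$ bounds $(u-m)_+$ in $\L^2(B\cap O)$. The same argument for $-u$ completes the proof of (P).
\end{proof}

\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(i)}]
We already know (P). It excludes removable points, since it fails for a cut-off function that equals $1$ near such a point. By Theorem~\ref{thm:main}, Lemma~\ref{lem:camp} applies to $L$ and $L^*$ with a common $\mu\in(0,1]$. Let $\ell_t^x$ be the analogue of $k_t^y$ for $L^*$, so that $\e^{-t^2L}f(x)=(f\,|\,\ell_t^x)$. For $t<\dO$ and $s=t/\sqrt2$, the kernel of $\e^{-t^2L}$ is
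\[
K_t(x,y)=(k_s^y\,|\,\ell_s^x),
\]
and~\eqref{eq:G3} follows. Apply Lemma~\ref{lem:tails} to $h=\1_{B(y,r)}/|B(y,r)|$ with $\beta=d/2$ and $T=\dO$, and let $r\to0$. This gives
\[
\|k_s^y\|_{\L^2(O\setminus B(y,R))}\les s^{-d/2}\e^{-cR^2/s^2},
\]
and likewise for $\ell_s^x$. Taking $R=|x-y|/2$ proves~\eqref{eq:G2}. For bounded $O$ and $t\ge\dO$, the operator $\e^{-t^2L}$ is Hilbert--Schmidt and so has a kernel too.
\end{proof}

It remains to prove (iv)$\Rightarrow$(ii) for real $A$ and for $d=2$. Both hypotheses pass to $L^*$. By Theorem~\ref{thm:main} it is enough to check conditions (a) and (b) of Proposition~\ref{prop:improve} for $p=1$, that is, for $\alpha=d/2$.

\subsection{Real coefficients}

Testing the G\aa rding inequality with oscillating functions shows $A\xi\cdot\xi\ge\lambda|\xi|^2$ almost everywhere for $\xi\in\R^d$. The semigroups of $L$ and $L^*$ preserve real functions and are contractive on $\L^1$ and $\L^\infty$, see~\cite[Ch.~4]{Ouh}. We follow the ideas of Nash~\cite{Nash} and Moser~\cite{Moser}. Thanks to Proposition~\ref{prop:improve}, no rate of decay has to be tracked.

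\textbf{Condition (a).} For $u\in V\cap\L^1\cap\L^2_0$ and all $r>0$ we have
\[
\|u\|_2\les r\|\nabla u\|_2+r^{-d/2}\|u\|_1.
\]
Indeed, for $r\le\dO$ cover $O$ by balls of radius $r$ centred in a maximal $r$-separated subset of $O$. Use (P) on each ball, and (T) to bound $c_B(u)$. For $r>\dO$ apply (P) to one ball that contains $\overline O$, for which $c_B(u)=0$.

Optimizing in $r$ gives Nash's inequality $\|u\|_2^{2+4/d}\les\|\nabla u\|_2^2\|u\|_1^{4/d}$. For $h\in\L^1\cap\L^2_0$, the function $Y(\tau)=\|\e^{-\tau L}h\|_2^2$ therefore satisfies $Y'\le-cY^{1+2/d}\|h\|_1^{-4/d}$. Hence
\begin{equation}\label{eq:nash}
\|\e^{-t^2L}h\|_2\les t^{-d/2}\|h\|_1,
\end{equation}
which contains (a).

\textbf{Condition (b).} Let $a$ be a real $1$-atom for $B(x,r)$ and $g(\tau)=\e^{-\tau L}a$. The function $\ell(\tau)=\|g(\tau)\|_1$ is non-increasing, and $\ell(0)\les1$. We claim that for every $\delta>0$ there is $\theta>0$, independent of $a$, such that
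\begin{equation}\label{eq:drop}
t\ge r\ \text{ and }\ \ell(2t^2)\ge\delta\quad\Longrightarrow\quad\ell(2t^2)\le\ell(t^2)-\theta.
\end{equation}
Then $\ell(2^nr^2)<\delta$ for some $n$ independent of $a$, and~\eqref{eq:nash} gives $\|g(2^{n+1}r^2)\|_2\les\delta(2^nr^2)^{-d/4}$. Applied to the real and imaginary parts of a general atom at this common time, this proves (b).

\textbf{Step 1. Location of the mass.} Assume the premise of~\eqref{eq:drop} and let $B'=B(x,Mt)$. By (a), both Lemma~\ref{lem:tails} and~\eqref{eq:mol} are available. They allow us to fix $M=M(\delta)$ such that, for $t^2\le\tau\le2t^2$,
\[
\|g(\tau)\|_{\L^1(O\setminus B')}\le\frac\delta4,\qquad\text{and}\qquad\Bigl|\int_{B'}g(\tau)\Bigr|\le\frac\delta4\quad\text{if }B'\cap D=\varnothing.
\]
Hence at least one of the integrals $\int_{B'}g(\tau)_\pm$ is $\ge\delta/4$, and both are if $B'\cap D=\varnothing$. From now on constants may depend on $M$.

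\textbf{Step 2. A logarithmic estimate.} Let $f\in\L^2$ be real with $|f|\le1$ and put $v(\sigma)=\e^{-\sigma L^*}f$, so that $|v|\le1$. For $0<\eta<\frac14$ and $b=1+\eta$ define on $[-1,1]$
\[
\Psi(s)=\log\frac{b^2}{b^2-s^2},\qquad\Xi(s)=\log\frac{b+s}{b-s}.
\]
Then $0\le\Psi\le\log\frac1\eta$, $(\Psi')^2\le\Psi''$, $(\Xi')^2\le2\Psi''$ and $\Psi'(0)=\Xi(0)=0$. Let $\chi$ be a cut-off function between $\kappa B'$ and $2\kappa B'$. Since $\chi^2\Psi'(v)\in V$, Young's inequality gives
\[
\frac{\d}{\d\sigma}\int_O\chi^2\Psi(v)\le-\frac\lambda2\int_O\chi^2\Psi''(v)|\nabla v|^2+C\int_O|\nabla\chi|^2.
\]
Integrate over $(0,t^2)$ and apply (P) to $\Xi(v)\in V$. We find $\sigma\in(0,t^2)$ with
\[
\|\Xi(v(\sigma))-m\|_{\L^2(B'\cap O)}^2\les t^d\log\tfrac1\eta,\qquad m=c_{B'}(\Xi(v(\sigma))).
\]
On $E_\pm=\{\pm v(\sigma)>1-\eta\}\cap B'$ we have $\pm\Xi(v(\sigma))\ge\log\frac1\eta$. Thus $|E_\pm|\les t^d/\log\frac1\eta$ whenever $\pm m\le0$. This holds for at least one sign, and for both if $B'$ meets $D$.

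\textbf{Step 3. Conclusion.} Let $h=g(2t^2-\sigma)$. By Steps 1 and 2 there is a sign for which both $\int_{B'}h_\pm\ge\delta/4$ and $|E_\pm|\les t^d/\log\frac1\eta$. Since $\|h\|_2\les t^{-d/2}$, a choice of $\eta=\eta(\delta)$ ensures $\int_{E_\pm}|h|\le\delta/8$. Therefore
\[
(g(2t^2)\,|\,f)=(h\,|\,v(\sigma))\le\|h\|_1-\eta\int_{B'\setminus E_\pm}h_\pm\le\ell(t^2)-\frac{\eta\delta}8.
\]
The supremum over $f$ gives~\eqref{eq:drop}.\qed

\subsection{Complex coefficients in the plane}

Now $d=2$ and $\alpha=1$. Only (P) will be used. It gives
\begin{equation}\label{eq:dual2}
|(a\,|\,u)|\le\|a\|_2\osc_B(u)\les\|\nabla u\|_2
\end{equation}
for every $1$-atom $a$ for $B$ and every $u\in V$. Taking $u=\e^{-t^2L^*}f$ proves (a).

For (b) we adapt the argument by which basic sequences in uniformly convex spaces satisfy upper $\ell^q$-estimates, see~\cite{James}. For $r>0$ and $\|f_k\|_2\le1$ put $s_k=2^kr$ and $u_k=s_k\e^{-s_k^2L^*}f_k$. Then
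\[
\|u_k\|_2\le s_k,\qquad\|\nabla u_k\|_2\les1,\qquad\|L^*u_k\|_2\les s_k^{-1}.
\]
Let $X_n<\infty$ be the supremum of $\|\nabla(u_1+\dots+u_n)\|_2$ over all $r$ and $f_k$. Put $U=u_1+\dots+u_n$ and $U'=u_{n+1}+\dots+u_{2n}$. Both gradients have norm at most $X_n$, and
\[
|(A^*\nabla U'\,|\,\nabla U)|=|(L^*U'\,|\,U)|\les s_n^{-1}s_n=1.
\]
The G\aa rding inequality gives $\lambda\|\nabla U\|_2^2\le\|A\|_\infty\|\nabla(U-U')\|_2\|\nabla U\|_2+C$. Hence $\|\nabla(U-U')\|_2^2\ge c\|\nabla U\|_2^2-C$ for some $c\in(0,1]$. By the parallelogram law,
\[
X_{2n}^2\le(4-c)X_n^2+C.
\]
It follows that $X_n/n\to0$ along the powers of $2$.

Finally, let $a$ be a $1$-atom for a ball of radius $r$. Choose $f_k$ such that $(\e^{-s_k^2L}a\,|\,f_k)=\|\e^{-s_k^2L}a\|_2$. Then~\eqref{eq:dual2} yields
\[
\min_{1\le k\le n}s_k\|\e^{-s_k^2L}a\|_2\le\frac1n\,(a\,|\,u_1+\dots+u_n)\les\frac{X_n}n.
\]
This is (b) with $K=2^n$, and the proof of Theorem~\ref{thm:geom} is complete.\qed

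\end{document}
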